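\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\fineint}{fine-int}

\begin{document}
\title{A direct approach to $1$-strict subsets in metric spaces
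\footnote{{\bf 2020 Mathematics Subject Classification}: 30L99, 31E05, 26B30.
\hfill\break {\it Keywords\,}: metric measure space, variational capacity,
strict subset, thinness, set of finite perimeter, Lebesgue point}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a complete metric space with a doubling measure and a Poincar\'e
inequality, Lahti used the fine topology to characterize the sets of finite
perimeter that have finite variational $1$-capacity in a given larger set.
We give a short proof of this theorem, with the same constant in the capacity
estimate. The proof is based on a covering argument, and it uses nothing about
the fine topology except its definition. The same tools also give a short
proof of the accompanying approximation theorem for functions of bounded
variation.
\end{abstract}

\section{Introduction}

A basic question in potential theory is whether a set $A\subset D$ can be
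separated from the complement of $D$ by a Sobolev function. If so, the
variational capacity $\rcapa_p(A,D)$ is finite and $A$ is called a
$p$-\emph{strict} subset of $D$. Such sets were studied for $1<p<\infty$ in
\cite{KiMa,BBL-SS}, and for $p=1$ in \cite{L-NC}. As in the last two papers,
our setting is a complete metric space $X$ with a doubling measure $\mu$ and a
Poincar\'e inequality.

For $p=1$ and sets of finite perimeter, the question was answered by Lahti
\cite[Theorem 1.1]{L}. The purpose of this paper is to give a simpler proof of
his theorem, which reads as follows; the notation is explained in
Section~\ref{sec:notation}.

\begin{theorem}\label{thm:main}
Suppose that $E\subset X$ has finite perimeter and is bounded, or more
generally has finite measure, and that $I_E\subset D\subset X$. Then
$\rcapa_1(I_E,D)<\infty$ if and only if
\begin{equation}\label{eq:condition}
\capa_1(\overline{I_E}^1\setminus\fineint D)=0.
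\end{equation}
In this case
\[
\rcapa_1(I_E,D)\le C_d\cH(\partial^*E)\le C_aP(E,X),
\]
where $C_a:=C_d/\alpha$ depends only on the doubling and Poincar\'e constants.
\end{theorem}

The proof in \cite{L}, which is the only earlier one that we know of, draws on
much of the fine potential theory for $p=1$. Its central ingredient is the fact
that $1$-finely open sets are $1$-quasiopen. This is obtained in \cite{L-CK}
from the fine Kellogg property, the quasi-Lindel\"of principle, and the weak
Cartan property for $1$-superminimizers of \cite{L-WC}. The proof also uses
the quasiopenness of $I_E$ and $O_E$ \cite{L-Fed}, the path openness of
quasiopen sets \cite{S2}, and the fine continuity of quasicontinuous functions
\cite{L-NC}.

We use none of these results, and quasiopen sets do not appear at all. Apart
from textbook facts, we need two standard theorems that do not involve the
fine topology: Newton-Sobolev functions have Lebesgue points quasieverywhere,
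and perimeter is comparable to the Hausdorff measure $\cH$ on $\partial^*E$.

From \cite{L} we keep the plan of constructing a function
$\eta\in N_0^{1,1}(D)$ that equals $1$ on $\partial^*E$, and then taking
$\max\{\eta,\chi_{I_E}\}$. Both steps can be carried out directly. For the
first, we sum the thinness condition over an almost optimal covering of
$\partial^*E$; here it is essential that $\cH(\partial^*E)<\infty$. For the
second, we remove a compact subset of $\partial^*E$ carrying almost all of the
perimeter, and apply the definition of perimeter in the open set that remains.
The complete proof occupies Sections \ref{sec:prelim} and \ref{sec:strict}.
We do not treat the variant \cite[Theorem 4.16]{L}, in which $X$ is replaced
by a quasiopen set.

In Section \ref{sec:approx}, which is not needed for Theorem \ref{thm:main},
we show that the lemmas of Section \ref{sec:prelim} also yield
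\cite[Theorem 1.2]{L}.

\begin{theorem}\label{thm:approx}
Suppose that $\Om\subset X$ is open, $\mu(\Om)<\infty$, and $u\in\BV(\Om)$.
Then there are functions $w_i\in N^{1,1}(\Om)$ with $w_i\ge u^\vee$ that
converge to $u^\vee$ both in $L^1(\Om)$ and at every point of $\Om$, and
satisfy
\begin{equation}\label{eq:energy}
\limsup_{i\to\infty}\int_\Om g_{w_i}\,d\mu\le\|Du\|(\Om)+C_a\|Du\|^j(\Om).
\end{equation}
\end{theorem}

For this theorem, \cite{L} relies in addition on the discrete convolutions in
quasiopen sets developed in \cite{L-DC}; we avoid these as well. The Euclidean
version of the result goes back to \cite{CDLP}, see also \cite{CCM}.

\section{Notation and definitions}\label{sec:notation}

This section fixes the notation and lists the background results that we use.

Let $(X,d)$ be a complete metric space with at least two points, and let $\mu$
be a Borel regular outer measure with $0<\mu(2B)\le C_d\mu(B)<\infty$ for all
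open balls $B=B(x,r)$, where $\beta B:=B(x,\beta r)$. The letter $\Om$ always
denotes an open set, $\fint$ is the integral average, and $t_+:=\max\{t,0\}$.
The codimension one Hausdorff measure is
\[
\cH(A):=\lim_{R\to0}\inf\Big\{\sum_i\frac{\mu(B(y_i,r_i))}{r_i}:\,
A\subset\bigcup_iB(y_i,r_i),\ r_i\le R\Big\},
\]
with finite or countable coverings. Borel sets are $\cH$-measurable.

A Borel function $g\ge0$ is an upper gradient of $u$ in $\Om$ if
$|u(x)-u(y)|\le\int_\gamma g\,ds$ for each nonconstant rectifiable curve
$\gamma$ in $\Om$ with end points $x,y$; the left side is read as $\infty$ if
either value is infinite. We assume the $(1,1)$-Poincar\'e inequality
\[
\fint_B\Big|u-\fint_Bu\,d\mu\Big|\,d\mu\le C_Pr\fint_{\lambda B}g\,d\mu
\]
for all balls $B=B(x,r)$, all $u\in L^1_\loc(X)$, and all upper gradients $g$
of $u$.

The Newton-Sobolev space $N^{1,1}(\Om)$ consists of the everywhere defined
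functions $u\in L^1(\Om)$ that have an upper gradient in $L^1(\Om)$. We write
$g_u$ for the minimal $1$-weak upper gradient; its integral is the infimum of
the integrals of upper gradients. For $u\in N^{1,1}(X)$ we abbreviate
$\|u\|:=\int_X(|u|+g_u)\,d\mu$, and we write $u\in N_0^{1,1}(D)$ if $u=0$
outside $D$. For $A\subset D\subset X$, the capacities are
\begin{align*}
\capa_1(A)&:=\inf\{\|u\|:\,u\in N^{1,1}(X),\ u\ge1\text{ in }A\},\\
\rcapa_1(A,D)&:=\inf\Big\{\int_Xg_u\,d\mu:\,u\in N_0^{1,1}(D),\ u\ge1\text{ in }A\Big\}.
\end{align*}
By truncation, it suffices to consider $0\le u\le1$. The abbreviation $1$-q.e.\
means outside a set $N$ with $\capa_1(N)=0$.

The following facts can be found in \cite[Chapters 1 and 2, Theorem 5.31]{BB}.
Both capacities are subadditive, $\capa_1$ is countably subadditive, and
$\capa_1(A)$ is the infimum of $\capa_1(G)$ over open sets $G\supset A$. A
Newton-Sobolev function is finite $1$-q.e., and it can be redefined in a set of
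zero capacity without affecting its membership in $N^{1,1}$ or $g_u$. The space
$N^{1,1}(\Om)$ is a lattice, the Leibniz rule holds, and $g_u=g_v$ a.e.\ in
$\{u=v\}$. If $u\in L^1(\Om)$ is the supremum or the sum of a sequence of
nonnegative $u_i\in N^{1,1}(\Om)$ with $\sum_ig_{u_i}\in L^1(\Om)$, then
\begin{equation}\label{eq:sup}
u\in N^{1,1}(\Om)\quad\text{and}\quad g_u\le\sum_ig_{u_i}\ \text{ a.e.}
\end{equation}
To a ball $B=B(y,r)$ we attach the function
$\psi_B:=\min\{1,(2-d(\cdot,y)/r)_+\}$. It equals $1$ in $B$ and $0$ outside
$2B$, and so
\begin{equation}\label{eq:ball}
g_{\psi_B}\le\frac{\chi_{2B}}r\quad\text{and}\quad
\capa_1(B)\le\|\psi_B\|\le(1+r)C_d\frac{\mu(B)}r.
\end{equation}
If $A\subset B=B(x,r)$ and $r<\min\{1,\frac18\diam X\}$, then by
\cite[Proposition 6.16]{BB},
\begin{equation}\label{eq:compare}
\mu(A)\le Cr\rcapa_1(A,2B)\quad\text{and}\quad\capa_1(A)\le C\rcapa_1(A,2B),
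\end{equation}
where $C=C(C_d,C_P,\lambda)$.

The first of the two theorems that we rely on is due to \cite{KKST}; see
\cite[Proposition 4.11]{BBL} for a version that also covers the case
$\mu(X)<\infty$.

\begin{theorem}\label{thm:Lebesgue}
If $u\in N^{1,1}(\Om)$, then
$\lim_{r\to0}\fint_{B(x,r)}|u-u(x)|\,d\mu=0$ for $1$-q.e.\ $x\in\Om$.
\end{theorem}

Following \cite{M}, for $u\in L^1_\loc(\Om)$ we set
\[
\|Du\|(\Om):=\inf\Big\{\liminf_{i\to\infty}\int_\Om g_{u_i}\,d\mu:\,
u_i\in N^{1,1}_\loc(\Om),\ u_i\to u\text{ in }L^1_\loc(\Om)\Big\}.
\]
If this is finite, its values on open subsets extend to a Radon measure on
$\Om$ \cite[Theorem 3.4]{M}; if also $u\in L^1(\Om)$, we write $u\in\BV(\Om)$.
The perimeter of a $\mu$-measurable set $E$ is $P(E,\cdot):=\|D\chi_E\|$. We
denote by $I_E$ and $O_E$ the sets of points where $E$ has $\mu$-density $1$
and $0$, respectively, and we let $\partial^*E:=X\setminus(I_E\cup O_E)$. These
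are Borel sets, and $I_E$ and $O_E$ agree with $E$ and $X\setminus E$ up to
$\mu$-null sets. The second theorem is from \cite[Theorem 5.3]{A} and
\cite[Theorem 4.6]{AMP}.

\begin{theorem}\label{thm:perimeter}
There is $\alpha=\alpha(C_d,C_P,\lambda)>0$ such that if $P(E,\Om)<\infty$ and
$A\subset\Om$ is a Borel set, then
$\alpha\cH(\partial^*E\cap A)\le P(E,A)\le C_d\cH(\partial^*E\cap A)$.
\end{theorem}

\begin{definition}
A set $F\subset X$ is \emph{$1$-thin} at $x\in X$ if
\[
\lim_{r\to0}r\frac{\rcapa_1(F\cap B(x,r),B(x,2r))}{\mu(B(x,r))}=0.
\]
A set is \emph{$1$-finely open} if its complement is $1$-thin at each of its
points. The interior and the closure of $A$ in the resulting topology are
denoted by $\fineint A$ and $\overline A^1$.
\end{definition}

The remaining notions occur only in Theorem \ref{thm:approx}. For
$u\in\BV(\Om)$ and $x\in\Om$, let
\[
u^\vee(x):=\inf\{t\in\R:\,x\in O_{\{u>t\}}\},\qquad u^\wedge:=-(-u)^\vee.
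\]
These Borel functions agree with $u$ a.e. The jump set is
$S_u:=\{u^\wedge<u^\vee\}$, and the jump part of the variation is
$\|Du\|^j(\Om)=\|Du\|(S_u)$. By \cite[Proposition 4.2]{M}, every Borel set
$A\subset\Om$ satisfies the coarea formula
\begin{equation}\label{eq:coarea}
\|Du\|(A)=\int_\R P(\{u>t\},A)\,dt.
\end{equation}

\emph{Completeness, the doubling property, and the $(1,1)$-Poincar\'e
inequality are standing assumptions from now on.}

\section{Preliminary results}\label{sec:prelim}

We need three lemmas. The first says that the radii in an almost optimal
covering can be made to obey any pointwise bound, measurable or not.

\begin{lemma}\label{lem:cover}
Let $S\subset X$ with $\cH(S)<\infty$, let $\delta\colon S\to(0,\infty)$, and
let $\sigma>0$. Then there are countably many balls $B_i=B(y_i,r_i)$ covering
$S$, and points $x_i\in S\cap B_i$, such that
\[
r_i<\delta(x_i)\quad\text{and}\quad\sum_i\frac{\mu(B_i)}{r_i}\le\cH(S)+\sigma.
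\]
\end{lemma}

\begin{proof}
Let $T_n$ be the metric closure of $\{x\in S:\,\delta(x)>1/n\}$, and let
$T_0:=\emptyset$. The sets $S_n:=S\cap T_n\setminus T_{n-1}$ partition $S$, and
$\sum_n\cH(S_n)=\cH(S)$ because the $T_n$ are closed. Cover each $S_n$ by balls
that meet it, have radii at most $1/n$, and satisfy
$\sum\mu(B)/r\le\cH(S_n)+2^{-n}\sigma$. Each of these balls is open and meets
$T_n$, so it contains a point $x\in S$ with $\delta(x)>1/n$.
\end{proof}

For these balls we will use the inclusions
\begin{equation}\label{eq:inclusions}
B_i\subset B(x_i,2r_i)\quad\text{and}\quad
B(x_i,r_i)\subset2B_i\subset B(x_i,3r_i).
\end{equation}
As a first consequence we get the usual cutoff functions; compare
\cite[Lemma 4.5]{L}.

\begin{lemma}\label{lem:cutoff}
Let $W\subset X$ be open, let $S\subset W$ with $\cH(S)<\infty$, and let
$\eps>0$. Then there is $\psi\in N_0^{1,1}(W)$ with $0\le\psi\le1$, $\psi=1$ in
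$S$, and $\|\psi\|\le C_d\cH(S)+\eps$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:cover} with $\delta(x)\le\sigma$ so small that
$B(x,3\delta(x))\subset W$, and let $\psi:=\sup_i\psi_{B_i}$. Then $\psi=1$ in
$S$, and $\psi=0$ outside $W$ by \eqref{eq:inclusions}. By \eqref{eq:sup} and
\eqref{eq:ball}, $\|\psi\|\le(1+\sigma)C_d(\cH(S)+\sigma)$. Take $\sigma$
small.
\end{proof}

The third lemma fills in a set of finite perimeter. In \cite{L} this step is
done by showing that almost every curve from $I_E$ to $O_E$ meets
$\partial^*E$; see \cite{LaSh,HMM} for other results of that kind. We replace
$\partial^*E$ by compact subsets, and then no exceptional curves arise.

\begin{lemma}\label{lem:fill}
Let $E\subset X$ be $\mu$-measurable with $\mu(E)<\infty$ and
$P(E,\Om)<\infty$. Let $\eta\in N^{1,1}(\Om)$ with $0\le\eta\le1$ and $\eta=1$
in $\partial^*E\cap\Om$. Then $\rho:=\max\{\eta,\chi_{I_E}\}$ belongs to
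$N^{1,1}(\Om)$, and $g_\rho=g_\eta\chi_{\Om\setminus E}$ a.e.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:perimeter}, the finite Radon measure $P(E,\cdot)$ is
concentrated on $\partial^*E$. Hence there are compact sets
$K_j\subset\partial^*E\cap\Om$ such that the open sets
$\Om_j:=\Om\setminus K_j$ satisfy $P(E,\Om_j)<2^{-j}$. Fix $x_0\in X$. The
definition of $P(E,\Om_j)$ gives functions $v_j\colon\Om_j\to[0,1]$, with upper
gradients $g_j$ in $\Om_j$, such that
\[
\int_{\Om_j}g_j\,d\mu<2^{-j}\quad\text{and}\quad
\int_{\Om_j\cap B(x_0,j)}|v_j-\chi_E|\,d\mu<2^{-j}.
\]
(We truncate the approximating functions; for a uniformly bounded sequence,
convergence in $L^1_\loc(\Om_j)$ implies $L^1$-convergence on sets of finite
measure.) Extend $v_j$ and $g_j$ by zero to $K_j$, and let
$\rho_j:=\max\{\eta,v_j\}$. Since $\eta=1$ in $K_j$, we have
$|\rho_j-\rho|\le|v_j-\chi_E|\chi_{\Om_j}$ a.e., and so $\rho_j\to\rho$ a.e.\
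in $\Om$.

Let $g\in L^1(\Om)$ be an upper gradient of $\eta$. Then $g+g_j$ is an upper
gradient of $\rho_j$ in $\Om$. Indeed, the required inequality is clear for
curves in $\Om_j$. If a curve $\gamma$ meets $K_j$, then it passes through a
point where $\eta=1$, and so at both of its end points
\[
1-\int_\gamma g\,ds\le\eta\le\rho_j\le1.
\]
Thus $g+\sum_jg_j\in L^1(\Om)$ is an upper gradient of every $\rho_j$, and
hence of $\widetilde\rho:=\limsup_j\rho_j$. As $\widetilde\rho=\rho$ a.e.\ and
$\rho\in L^1(\Om)$, we get $\widetilde\rho\in N^{1,1}(\Om)$.

It remains to compare $\widetilde\rho$ and $\rho$ pointwise. Both equal $1$ in
$\partial^*E\cap\Om$. Moreover, $\widetilde\rho=1$ a.e.\ in $E\cap\Om$ and
$\widetilde\rho=\eta$ a.e.\ in $\Om\setminus E$. So if $x$ is a Lebesgue point
of both $\widetilde\rho$ and $\eta$, then $\widetilde\rho(x)=1$ when
$x\in I_E$, and $\widetilde\rho(x)=\eta(x)$ when $x\in O_E$. By Theorem
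\ref{thm:Lebesgue}, $\rho=\widetilde\rho$ $1$-q.e., and so
$\rho\in N^{1,1}(\Om)$. The formula for $g_\rho$ follows since $\rho=1$ in
$I_E$ and $\rho=\eta$ elsewhere.
\end{proof}

\section{Strict subsets}\label{sec:strict}

We start with the necessity of \eqref{eq:condition}. This holds for arbitrary
sets, as was shown in \cite[Proposition 3.3]{L-Fed}. We derive it from Lebesgue
points by a standard density argument.

\begin{proposition}\label{prop:necessity}
If $A\subset D\subset X$ and $\rcapa_1(A,D)<\infty$, then
$\capa_1(\overline A^1\setminus\fineint D)=0$.
\end{proposition}

\begin{proof}
Take $u\in N_0^{1,1}(D)$ with $0\le u\le1$ and $u=1$ in $A$. For $t>0$, let
$Z_t$ be the set of points $x$ where
$\limsup_{r\to0}r\fint_{B(x,r)}g_u\,d\mu>t$. Given an open set $V\supset Z_t$,
the $5$-covering theorem provides disjoint balls $B_i\subset V$ with radii
$r_i\le1/5$ such that $Z_t\subset\bigcup_i5B_i$ and
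$\mu(B_i)/r_i\le t^{-1}\int_{B_i}g_u\,d\mu$. By \eqref{eq:ball},
$\capa_1(Z_t)\le C_d^4t^{-1}\int_Vg_u\,d\mu$. Since $\mu(Z_t)=0$ by Lebesgue's
differentiation theorem, it follows that $\capa_1(Z_t)=0$. Together with
Theorem \ref{thm:Lebesgue}, this gives a set $N$ with $\capa_1(N)=0$ such that
\[
\lim_{r\to0}\fint_{B(x,2r)}(|u-u(x)|+rg_u)\,d\mu=0\quad\text{for all }x\notin N.
\]
Let $x\notin N$, $t>0$, and $B=B(x,r)$. Testing with $t^{-1}|u-u(x)|\psi_B$, we
get
\[
r\frac{\rcapa_1(\{|u-u(x)|\ge t\}\cap B,2B)}{\mu(B)}
\le\frac{C_d}t\fint_{2B}(|u-u(x)|+rg_u)\,d\mu\to0
\]
as $r\to0$. Thus $\{|u-u(x)|\ge t\}\cup N$ is $1$-thin at $x$. Consequently
the sets $\{u<1\}\setminus N$ and $\{u>0\}\setminus N$ are $1$-finely open. The
first misses $A$, and hence $\overline A^1$. The second is contained in $D$,
and hence in $\fineint D$. Their union is $X\setminus N$, so
$\overline A^1\setminus\fineint D\subset N$.
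\end{proof}

The key to the sufficiency is the following separation result. It corresponds
to \cite[Proposition 4.9]{L}, but the assumption is pointwise thinness instead
of quasiopenness.

\begin{proposition}\label{prop:separation}
Let $S,F\subset X$, where $\cH(S)<\infty$ and $F$ is $1$-thin at every point of
$S$. Let $\eps>0$. Then there is $\eta\in N^{1,1}(X)$ with $0\le\eta\le1$,
$\eta=0$ in $F$, $\eta=1$ $1$-q.e.\ in $S$, and
\[
\|\eta\|\le C_d\cH(S)+3\eps.
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} We show that $\capa_1(F\cap W)$ can be made arbitrarily small
with an open set $W\supset S$. Let $0<\sigma<1$. By thinness,
\eqref{eq:compare}, and doubling, for each $x\in S$ there is $\delta(x)>0$ such
that
\[
\capa_1(F\cap B(x,2r))\le\sigma\frac{\mu(B(x,r))}r
\quad\text{for all }0<r<\delta(x).
\]
Let $W$ be the union of the balls $B_i$ given by Lemma \ref{lem:cover}. By
\eqref{eq:inclusions},
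\[
\capa_1(F\cap W)\le\sum_i\capa_1(F\cap B(x_i,2r_i))
\le\sigma\sum_i\frac{\mu(2B_i)}{r_i}\le\sigma C_d(\cH(S)+1).
\]

\emph{Step 2.} By Step 1, for each $k\in\N$ there are an open set
$W_k\supset S$ and a function $v_k\in N^{1,1}(X)$ with
\[
0\le v_k\le1,\qquad v_k=1\text{ in }F\cap W_k,\qquad\|v_k\|<2^{-k}\eps.
\]
Since $\capa_1(\{v_k>1/2\})\le2\|v_k\|$, there are open sets
$G_k\supset\{v_k>1/2\}$ with $\capa_1(G_k)\to0$. Let $S_k$ consist of the
points $x\in S$ for which $k$ is the first index with $x\notin G_k$. The sets
$S_k$ cover $S$ apart from a subset of $\bigcap_kG_k$, which has zero capacity.
They are the intersections of $S$ with disjoint Borel sets, so
$\sum_k\cH(S_k)\le\cH(S)$.

Lemma \ref{lem:cutoff} gives $\psi_k\in N_0^{1,1}(W_k)$ with $0\le\psi_k\le1$,
$\psi_k=1$ in $S_k$, and $\|\psi_k\|\le C_d\cH(S_k)+2^{-k}\eps$. Define
\[
\eta_k:=\big(\psi_k-(2v_k-1)_+\big)_+\quad\text{and}\quad\eta:=\sup_k\eta_k.
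\]
Then $\eta_k=0$ in $F$, because $v_k=1$ in $F\cap W_k$ and $\psi_k=0$ outside
$W_k$. Also $\eta_k=1$ in $S_k$, where $v_k\le1/2$. Finally, by \eqref{eq:sup},
\[
\|\eta\|\le\sum_k(\|\psi_k\|+2\|v_k\|)\le C_d\cH(S)+3\eps.\qedhere
\]
\end{proof}

\begin{remark}
The conclusion of Step 1 is a special case of the Choquet property, which is
proved for general sets in \cite{L-CK}. The covering estimate itself is close
to the last step in the proof of the fine Kellogg property in
\cite[Section 4]{L-CK}, where $F=S$ and the thinness is made uniform by
Egorov's theorem. Correcting cutoff functions by functions of small norm, as in
Step 2, is an idea from \cite[Proposition 4.9]{L}. What we add is that for sets
of finite $\cH$-measure, these two elementary arguments are enough.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\rcapa_1(I_E,D)<\infty$, then \eqref{eq:condition} holds by Proposition
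\ref{prop:necessity}.

Conversely, assume \eqref{eq:condition} and let $\eps>0$. If
$x\notin\overline{I_E}^1$, then $I_E$ is $1$-thin at $x$, and so $x\in O_E$ by
\eqref{eq:compare}. Thus $\partial^*E\subset\overline{I_E}^1$, and by
\eqref{eq:condition} the set $S:=\partial^*E\cap\fineint D$ contains $1$-q.e.\
point of $\partial^*E$. The set $F:=X\setminus D$ is $1$-thin at every point of
$S$, and
\[
\cH(S)\le\cH(\partial^*E)\le\alpha^{-1}P(E,X)<\infty
\]
by Theorem \ref{thm:perimeter}. Take $\eta$ from Proposition
\ref{prop:separation}. After a change in a set of zero capacity, $\eta=1$
everywhere in $\partial^*E$ and $\eta=0$ $1$-q.e.\ in $F$.

By Lemma \ref{lem:fill}, $\rho:=\max\{\eta,\chi_{I_E}\}\in N^{1,1}(X)$ and
$g_\rho\le g_\eta$. Since $I_E\subset D$, we have $\rho=0$ $1$-q.e.\ in $F$.
Redefining $\rho$ to be $0$ in all of $F$, we obtain a function in
$N_0^{1,1}(D)$ that equals $1$ in $I_E$. Hence
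\[
\rcapa_1(I_E,D)\le\int_Xg_\eta\,d\mu\le C_d\cH(\partial^*E)+3\eps
\le C_aP(E,X)+3\eps,
\]
and we let $\eps\to0$.
\end{proof}

\section{Approximation of BV functions from above}\label{sec:approx}

We turn to Theorem \ref{thm:approx}. Let $\Om$ and $u$ be as in that theorem,
and write $E_t:=\{x\in\Om:\,u(x)>t\}$. We will obtain the energy bound and the
pointwise convergence separately, and combine them by the following
observation. If $f,v_n\in N^{1,1}(\Om)$ and $v_n\to u$ a.e., then
\begin{equation}\label{eq:max}
\limsup_{n\to\infty}\int_\Om g_{\max\{v_n,f\}}\,d\mu
\le\limsup_{n\to\infty}\int_\Om g_{v_n}\,d\mu+\int_{\{f\ge u\}}g_f\,d\mu.
\end{equation}
This follows from $g_{\max\{v_n,f\}}\le g_{v_n}+g_f\chi_{\{f>v_n\}}$ and Fatou's
lemma. The same holds for the minimum, with $\{f\le u\}$ in place of
$\{f\ge u\}$.

We also need a supplement to Lemma \ref{lem:cutoff}: if $A$ is $\mu$-measurable
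and $S\subset O_A$, then we can require that
\begin{equation}\label{eq:supplement}
\int_Ag_\psi\,d\mu\le\eps.
\end{equation}
Indeed, in its proof take $\delta(x)$ so small that also
$\mu(A\cap B(x,3r))\le\sigma\mu(B(x,r))$ for $r<\delta(x)$. By
\eqref{eq:inclusions}, the integral is then at most
$\sum_i\mu(A\cap2B_i)/r_i\le\sigma C_d(\cH(S)+\sigma)$.

In the next proof we sum over level sets, as is done in \cite[Section 6]{L}.

\begin{lemma}\label{lem:energy}
There is a sequence $(b_i)\subset N^{1,1}(\Om)$ that satisfies
\eqref{eq:energy} in place of $(w_i)$, with $b_i\ge u^\vee$ in $\Om$ and
$b_i\to u$ in $L^1(\Om)$ and a.e.
\end{lemma}

\begin{proof}
Let $\tau>0$ and $s_k:=-1/\tau+k\tau$, $k=0,1,\ldots$. For $k\ge1$, choose
$t_k\in(s_k,s_{k+1})$ at which the function
$t\mapsto P(E_t,S_u)+\tau P(E_t,\Om)$ does not exceed its mean over this
interval. Let $T_k:=\partial^*E_{t_k}\cap\Om$. By \eqref{eq:coarea} and Theorem
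\ref{thm:perimeter},
\begin{equation}\label{eq:levels}
\alpha\tau\sum_k\big(\cH(T_k\cap S_u)+\tau\cH(T_k)\big)
\le\|Du\|(S_u)+\tau\|Du\|(\Om).
\end{equation}
In $T_k\setminus S_u$ we have $u^\wedge=u^\vee\ge t_k>s_k$, so
$A_k:=\Om\setminus E_{s_k}$ has density $0$ at these points. Since
$\mu(T_k)=0$, we can choose inductively open sets $W_k$ with
$T_k\subset W_k\subset\Om$, and functions $\eta_k\in N_0^{1,1}(W_k)$ with
$0\le\eta_k\le1$ and $\eta_k=1$ in $T_k$, such that
\begin{gather*}
\int_{W_k}\Big(1+\sum_{j<k}g_{\eta_j}\Big)\,d\mu<2^{-k},\\
\|\eta_k\|\le C_d\cH(T_k)+2^{-k},\qquad
\int_{A_k}g_{\eta_k}\,d\mu\le C_d\cH(T_k\cap S_u)+2^{-k}.
\end{gather*}
Here $\eta_k$ is the maximum of the functions given by Lemma \ref{lem:cutoff}
for $T_k\cap S_u$ and for $T_k\setminus S_u$, the latter satisfying
\eqref{eq:supplement}. In $\Om$, define
\[
\rho_k:=\max\{\eta_k,\chi_{I_{E_{t_k}}}\}\quad\text{and}\quad
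f:=s_0+\tau\sum_{k=1}^\infty\rho_k.
\]
If $u^\vee(x)>t_k$, then $\rho_1(x)=\dots=\rho_k(x)=1$ and so $f(x)\ge s_k$.
Hence $f\ge u^\vee-2\tau$ everywhere in $\Om$. Also
$f\le\max\{u,s_0\}+\tau\sum_k\chi_{W_k}$ a.e., which gives
\[
\int_\Om(f-u)_+\,d\mu\le\int_\Om(-1/\tau-u)_+\,d\mu+\tau.
\]
By Lemma \ref{lem:fill}, \eqref{eq:levels}, and \eqref{eq:sup}, we have
$f\in N^{1,1}(\Om)$ and
$g_f\le\tau\sum_kg_{\eta_k}\chi_{\Om\setminus E_{t_k}}$.

At a.e.\ point of $\Om\setminus E_{t_k}$ outside $A_k\cup\bigcup_{j>k}W_j$, all
the $\rho_j$ with $j>k$ vanish, and so $f\le s_k<u$. Therefore
\begin{align*}
\int_{\{f\ge u\}}g_f\,d\mu
&\le\tau\sum_k\Big(\int_{A_k}g_{\eta_k}\,d\mu+\sum_{j>k}\int_{W_j}g_{\eta_k}\,d\mu\Big)\\
&\le C_d\tau\sum_k\cH(T_k\cap S_u)+2\tau
\le C_a\|Du\|(S_u)+C_a\tau\|Du\|(\Om)+2\tau.
\end{align*}

The definition of $\|Du\|(\Om)$ gives $v_n\in N^{1,1}(\Om)$ with $v_n\to u$ in
$L^1(\Om)$ and a.e., and $\limsup_n\int_\Om g_{v_n}\,d\mu\le\|Du\|(\Om)$; to
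get convergence in $L^1(\Om)$, truncate, use $\mu(\Om)<\infty$, and take a
diagonal sequence. The function $b:=\max\{v_n,f\}+2\tau$ satisfies
$b\ge u^\vee$ and
\[
|b-u|\le|v_n-u|+(f-u)_++2\tau.
\]
Letting $\tau\to0$, choosing $n$ large for each $\tau$ by \eqref{eq:max}, and
passing to a subsequence, we obtain $(b_i)$.
\end{proof}

For the pointwise convergence we use majorants on which no energy bound is
imposed. Approximation of this kind is classical in Euclidean spaces, see
\cite{DM,CDLP}.

\begin{lemma}\label{lem:majorants}
There are $h_1,h_2,\ldots\in N^{1,1}(\Om)$ such that $h_j\ge u^\vee$ in $\Om$
and $\inf_jh_j=u^\vee$ $1$-q.e.\ in $\Om$.
\end{lemma}

\begin{proof}
Fix $t$ with $P(E_t,\Om)<\infty$, and let $T:=\partial^*E_t\cap\Om$. By Theorem
\ref{thm:perimeter} there are compact sets $K_n\subset T$ with
$\cH(T\setminus K_n)<2^{-n}$. Lemma \ref{lem:cutoff} gives functions
$0\le\varphi_n\le1$ with $\varphi_n=1$ in $T\setminus K_n$ and
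$\sum_n\|\varphi_n\|<\infty$. Then $\sum_n\varphi_n\in N^{1,1}(X)$, so
$\varphi_n\to0$ $1$-q.e. By Lemma \ref{lem:fill}, the functions
\[
\rho_{n,l}:=\max\big\{\varphi_n,\ (1-l\dist(\cdot,K_n))_+,\ \chi_{I_{E_t}}\big\},
\qquad n,l\in\N,
\]
belong to $N^{1,1}(\Om)$. They equal $1$ in $\Om\setminus O_{E_t}$, and their
infimum is $0$ $1$-q.e.\ in $\Om\cap O_{E_t}$. With $b_1$ from Lemma
\ref{lem:energy}, consider
\[
h:=t+m\rho_{n,l}+(b_1-t-m)_+\in N^{1,1}(\Om),\qquad m,n,l\in\N.
\]
We have $h\ge t\ge u^\vee$ in $\Om\cap O_{E_t}$, and $h\ge b_1\ge u^\vee$ in
the rest of $\Om$. Since $b_1<\infty$ $1$-q.e., the infimum of these functions
is $t$ at $1$-q.e.\ point of $\{u^\vee<t\}\subset O_{E_t}$. By
\eqref{eq:coarea} we can let $t$ run through a countable dense subset of $\R$,
and we enumerate all the resulting functions $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $f_i:=\min\{h_1,\ldots,h_i\}+1/i$. Then $f_i>u$ a.e., and so by the
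version of \eqref{eq:max} for minima there is $n_i\ge i$ such that
$w_i:=\min\{b_{n_i},f_i\}$ satisfies
\[
\int_\Om g_{w_i}\,d\mu\le\|Du\|(\Om)+C_a\|Du\|^j(\Om)+1/i.
\]
From $u^\vee\le w_i\le b_{n_i}$ we get convergence in $L^1(\Om)$, and from
$u^\vee\le w_i\le f_i$ we get $w_i\to u^\vee$ $1$-q.e. In the remaining set of
zero capacity we redefine $w_i:=u^\vee$.
\end{proof}

\end{document}
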